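\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,enumerate,a4wide,hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CONJ}[THM]{Conjecture}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\cf[1]{\mathscr{#1}}
\newcommand\adj{\mathbf A}
\newcommand\KK{\mathbb K}
\newcommand\X{\mathsf X}
\newcommand\Y{\mathsf Y}
\newcommand\Z{\mathsf Z}
\newcommand\PP{\mathcal P}

\begin{document}
\title[Tree-depth, tree-width and vertex-minor-closed classes]
{Tree-depth, Tree-width and Vertex-minor-closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hlin\v{e}n\'y, Kwon, Obdr\v{z}\'alek and Ordyniak proved that every class of
bounded shrub-depth is contained in the vertex-minor closure of a class of
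bounded tree-depth. We show that, for a vertex-minor-closed class, containment
can be replaced by equality. More generally, every vertex-minor-closed class of
bounded rank-width is the closure of its own members without a $K_{s,s}$
subgraph, for some~$s$. Hence the vertex-minor-closed classes of bounded
shrub-depth, linear rank-width and rank-width are exactly the closures of the
classes of bounded tree-depth, path-width and tree-width, respectively. The
same holds for pivot-minor-closed classes of bounded clique number, and we
determine which classes consist of pivot-minors of graphs of bounded
tree-depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tree-width, path-width and tree-depth measure the complexity of sparse graphs,
and none of them increases under taking minors. Their counterparts for dense
graphs are rank-width~\cite{OS06}, linear rank-width and
shrub-depth~\cite{GHNOOR12}. For these the role of minors is played by
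\emph{vertex-minors}, obtained by local complementations and vertex deletions,
and by the more restrictive \emph{pivot-minors}~\cite{Oum05}.

The two families of parameters are connected through these relations. Kwon and
Oum~\cite{KO14} obtained all graphs of bounded rank-width as pivot-minors of
graphs of bounded tree-width, and did the same for linear rank-width and
path-width. Hlin\v{e}n\'y, Kwon, Obdr\v{z}\'alek and Ordyniak~\cite{HKOO}
obtained every class of bounded shrub-depth through vertex-minors of graphs of
bounded tree-depth. They also showed that pivot-minors suffice for the
bipartite members of such a class, but not for cliques. An analogue for
representable matroids is due to Bria\'nski, Kr\'al' and
Pek\'arkov\'a~\cite{BKP24}.

In all these constructions one adds vertices (or elements) that represent the
cuts of a decomposition. The resulting graph is sparse, but it may have new
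vertex-minors, and so it may lie outside the class one started with. The
constructions therefore do not reduce questions about excluded vertex-minors to
sparse graphs. Indeed, the two main theorems of that kind for these dense
parameters, beyond the grid theorem~\cite{GKMW23}, were proved by working with
dense graphs. Kwon, McCarty, Oum and Wollan~\cite{KMOW21} confirmed the
conjecture of~\cite{HKOO} that excluding a path as a vertex-minor bounds
shrub-depth. Very recently Choi and Oum~\cite{CO26}, using the obstructions of
Boja\'nczyk and Ohlmann~\cite{BO25}, proved that excluding a forest bounds
linear rank-width.

This leads to the question studied here: can the sparse graph always be found
\emph{inside} the given vertex-minor-closed class?

We answer it positively for bounded shrub-depth, and in fact for all classes of
bounded rank-width. For each vertex-minor-closed class $\cf C$ of bounded
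rank-width there is an integer $s$ such that every member of $\cf C$ is a
vertex-minor of a member of $\cf C$ with no $K_{s,s}$ subgraph
(Theorem~\ref{thm:main}). Consequently, a vertex-minor-closed class has bounded
shrub-depth, linear rank-width or rank-width precisely when it \emph{equals}
the closure of a class of bounded tree-depth, path-width or tree-width,
respectively (Theorem~\ref{thm:three}). Together with the grid theorem, this
also reduces the theorems of \cite{KMOW21} and~\cite{CO26} to known facts on
sparse graphs (Corollary~\ref{cor:excluded}). Theorems~\ref{thm:main}
and~\ref{thm:three} hold for pivot-minors as well, provided that the clique
number is bounded. For tree-depth this proviso is necessary, and it is the
exact condition that replaces bipartiteness in~\cite{HKOO}
(Theorem~\ref{thm:pivot}). We do not know whether the bound on rank-width can
be dropped from the vertex-minor statement.

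The proof inserts new vertices along a rank-decomposition, but only those that
create no new small vertex-minor. A pumping argument shows that there are
enough of them to destroy all large bicliques. We use Bouchet's isotropic
systems~\cite{Bou87,Bou88}. Cutting such a system along a linked decomposition
is the method of Oum's well-quasi-ordering theorem~\cite{Oum08}, which in turn
follows Geelen, Gerards and Whittle~\cite{GGW02}. Folios are adapted from
Robertson and Seymour~\cite{RS95}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and graph classes are closed under isomorphism. A
graph is \emph{$K_{s,s}$-free} if it has no subgraph isomorphic to $K_{s,s}$.
All matrices and vector spaces are over the binary field, and $\adj(G)$ is the
adjacency matrix of~$G$.

\subsection*{Vertex-minors and Pivot-minors}
The \emph{local complementation} $G*v$ complements the subgraph induced on the
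neighbours of $v$. \emph{Pivoting} an edge $uv$ produces $G*u*v*u$. A
\emph{vertex-minor} (a \emph{pivot-minor}) of $G$ is an induced subgraph of a
graph obtained from $G$ by local complementations (by pivots).

We treat the two relations in parallel, speaking of the \emph{vertex setting}
and the \emph{pivot setting}. We say that $G$ \emph{contains} $F$ if $F$ is
isomorphic to a vertex-minor or to a pivot-minor of $G$, according to the
setting. The class \emph{generated} by a class $\cf S$ consists of all graphs
contained in members of $\cf S$. A class is \emph{closed} if it generates
itself.

\subsection*{Width and Depth}
The \emph{cut-rank} $\rho_G(U)$ of $U\subseteq V(G)$ is the rank of
$\adj(G)[U,V(G)\setminus U]$. If $F$ is a vertex-minor of $G$, then
$\rho_F(U\cap V(F))\le\rho_G(U)$ \cite{Oum05}. For disjoint sets $U,U'$, let
$\kappa_G(U,U')$ be the minimum of $\rho_G(S)$ over
$U\subseteq S\subseteq V(G)\setminus U'$.

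A \emph{rank-decomposition} of $G$ is a tree with leaf set $V(G)$ whose other
nodes have degree three. The \emph{width} of an edge is the cut-rank of the set
of leaves on one side of it. The \emph{rank-width} of $G$ is the least $k$ for
which some rank-decomposition has all widths at most $k$. The \emph{linear
rank-width} is the least $k$ for which some ordering of $V(G)$ has all its
prefixes of cut-rank at most~$k$.

A graph has \emph{tree-depth} at most $d$ if there is a rooted forest on its
vertices, with at most $d$ vertices on each path from a root, such that every
edge joins a vertex to one of its ancestors. A \emph{tree-model} of $G$ of
depth $d$ with $m$ colours is a rooted tree whose leaves are the vertices of
$G$, all at depth $d$ and each given one of $m$ colours, such that adjacency is
a symmetric function of the two colours and of the distance in the tree. A
class has \emph{bounded shrub-depth} if all its members have tree-models with
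the same $d$ and~$m$. Such a class has bounded rank-width and excludes some
path as an induced subgraph, and every class of bounded tree-depth has bounded
shrub-depth~\cite{GHNOOR12}.

We need three known theorems on rank-width.

\begin{THM}[Geelen, Gerards and Whittle \cite{GGW02}]\label{thm:linked}
A graph $G$ of rank-width at most $k$ with at least two vertices has a
rank-decomposition with all widths at most $k$ that is \emph{linked} in the
following sense. If two edges $e,f$ cut off disjoint sets of leaves $U,U'$,
then $\kappa_G(U,U')$ is the least width of an edge on the path from $e$ to
$f$, including $e$ and~$f$.
\end{THM}

\begin{THM}[Oum \cite{Oum05}]\label{thm:linking}
For disjoint $U,U'\subseteq V(G)$, there is a graph $G'$ obtained from $G$ by
pivots such that $\adj(G')[U,U']$ has rank $\kappa_G(U,U')$.
\end{THM}

\begin{THM}[Oum \cite{Oum08,Oum12}]\label{thm:wqo}
In either setting, every infinite sequence of graphs of bounded rank-width has
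a term that is contained in a later term.
\end{THM}

\subsection*{Isotropic Systems}
A \emph{symplectic space} is a finite vector space with a non-degenerate
alternating form $\ip\cdot\cdot$. Direct sums carry the sum of the forms. A
subspace is \emph{Lagrangian} if the form vanishes on it and it has half the
dimension of the space. Let $\KK=\{0,\X,\Y,\Z\}$, where $\Y=\X+\Z$, be the
symplectic space of dimension two. An \emph{isotropic system} on a set $V$ is a
Lagrangian subspace of $\KK^V$. Every symmetric $V\times V$ matrix $M$ defines
the isotropic system
\[
 L(M)=\{\,u\X+(Mu)\Z : u\in\{0,1\}^V\,\},
\]
and we put $L(G)=L(\adj(G))$. An isotropic system is of the form $L(M)$ exactly
when none of its non-zero vectors has all its values in $\{0,\Z\}$.

To \emph{eliminate} a vertex $v$ along a \emph{direction}
$\alpha\in\KK\setminus\{0\}$ means to keep the vectors $c$ with
$c(v)\in\{0,\alpha\}$ and then to forget the coordinate $v$. A \emph{twist}
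applies a linear automorphism of $\KK$ in each coordinate. In the vertex
setting all directions and automorphisms are allowed. In the pivot setting we
allow only the directions $\X,\Z$, and only the identity and the exchange of
$\X$ with $\Z$. A \emph{minor} is the result of allowed eliminations and
twists.

Eliminating $v$ from $L(M)$ along $\Z$ deletes the row and column $v$ of $M$.
Exchanging $\X$ with $\Y$ at $v$ changes the diagonal entry $M_{v,v}$. If the
principal submatrix $M[P]$ is non-singular, then exchanging $\X$ with $\Z$ on
$P$ turns $L(M)$ into $L(M*P)$. Here $M*P$ is the \emph{principal pivot
transform}, a symmetric matrix whose principal submatrix on $V\setminus P$ is
the Schur complement of $M[P]$. The following correspondence is standard.

\begin{PROP}[\cite{Bou87,Bou88}, see also \cite{Oum08,Oum12}]\label{prop:dict}
A graph $F$ is a vertex-minor (a pivot-minor) of $G$ if and only if $L(F)$ is a
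minor of $L(G)$ in the vertex setting (in the pivot setting). In either
setting, every minor of $L(G)$ is an allowed twist of $L(F)$ for some such~$F$.
\end{PROP}

For an isotropic system $L$ on $V$ and $U\subseteq V$, let $L_U$ consist of the
vectors of $L$ that vanish outside $U$. The \emph{cut space}
\[
 B(L,U)=L/(L_U+L_{V\setminus U})
\]
is symplectic for the form $\sum_{v\in U}\ip{c(v)}{c'(v)}$, and replacing $U$
by $V\setminus U$ gives the same form. If $L$ is a twist of $L(G)$, then
$\dim L_U=\abs U-\rho_G(U)$, and hence $\dim B(L,U)=2\rho_G(U)$.

\subsection*{Pieces and Networks}
A \emph{piece} with vertex set $V$ and \emph{boundary} $B$, where $B$ is a
symplectic space, is a Lagrangian subspace of $\KK^V\oplus B$. Its minors are
defined as above, by eliminations and twists at vertices only. Two pieces with
disjoint vertex sets and boundaries $B\oplus C$ and $C\oplus B'$ are
\emph{glued} along $C$ by taking the pairs of vectors that agree in $C$, and
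then forgetting~$C$. The result is a piece with boundary $B\oplus B'$. Indeed,
if $L$ is Lagrangian and the form vanishes on $D$, then the image of
$L\cap D^\perp$ in $D^\perp/D$ is Lagrangian. For gluing take $D$ to be the
diagonal of $C\oplus C$; for an elimination take the chosen line at~$v$.

A \emph{network} is a tree with a symplectic space on each edge and a piece at
each node, the boundary of which is the direct sum of the spaces on the
incident edges. The word ``vertex'' will always refer to a vertex of a piece or
of a graph, and never to a node of this tree. A \emph{flow} assigns an element
of $\KK$ to each vertex and a vector to each edge, so that its restriction to
every node belongs to the piece at that node. Flows of a subtree are defined in
the same way, and have values also on the edges leaving the subtree. Gluing all
the pieces of a subtree gives a piece, whose vectors are the restrictions of
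these flows to the vertices and the leaving edges. Note that a flow of a
subtree which vanishes on the leaving edges extends by zero to a flow of the
whole network.

\section{Free Gates and Barriers}\label{sec:gates}

In this section we describe the vertices that will be inserted into a graph.
Fix one of the two settings and an integer $q\ge1$.

\begin{DEF}[Folio]
The \emph{folio} of a piece is the set of its minors with at most $q$ vertices,
taken up to renaming the vertices.
\end{DEF}

For a fixed boundary there are only finitely many folios. Eliminations and
twists commute with gluing, so the minors of a glued piece are precisely the
gluings of minors of its two parts. Therefore \emph{the folio of a glued piece
is determined by the folios of its parts}. We use this fact throughout.

\begin{DEF}[Gate]
For a symplectic space $B$, a vector $b\in B$ and $\delta\in\{0,1\}$, the
\emph{gate} $R_b^\delta$ is the following piece with one vertex and boundary
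$B\oplus B$:
\[
 R_b^\delta=\bigl\{\,\bigl(\varepsilon\X+(\ip xb+\delta\varepsilon)\Z,\;
 x,\;x+\varepsilon b\bigr) : x\in B,\ \varepsilon\in\{0,1\}\,\bigr\}.
\]
We write $R_b=R_b^0$. A gate is \emph{free} for a piece $\PP$ with boundary $B$
if gluing it to $\PP$ along the first copy of $B$ gives a piece with the same
folio as $\PP$. We put $I(\PP)=\{b\in B: R_b\text{ is free for }\PP\}$.
\end{DEF}

A direct calculation shows that gates are Lagrangian. Eliminating the vertex of
a gate along $\Z$ gives the diagonal of $B\oplus B$, and so removes the gate.
Whether a gate is free for $\PP$ depends only on the folio of $\PP$. Hence any
sequence of free gates can be glued to $\PP$, one after another, without
changing the folio.

We call a set $I\subseteq B$ \emph{saturated} if $b+c\in I$ whenever $b,c\in I$
and $\ip bc=1$. We call it \emph{bipartite} if it is the union of two sets,
each consisting of pairwise orthogonal vectors.

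\begin{LEM}\label{lem:free}
Let $\PP$ be a piece with boundary $B$.
\begin{enumerate}[\quad a)]
\item In the vertex setting, $I(\PP)$ is saturated, and it includes every $b$
for which $R_b^1$ is free.
\item In the pivot setting, suppose that $L(G)$ is obtained by gluing $\PP$ to
another piece along $B$, and that $G$ does not contain $K_q$. Then $I(\PP)$ is
bipartite, and no gate $R_b^1$ is free.
\end{enumerate}
\end{LEM}
\begin{proof}
a) The gate $R_b^1$ is a twist of $R_b$, which gives the second claim.
Eliminating the vertex of $R_b$ along $\Y$ gives the graph of the
form-preserving involution $x\mapsto x+\ip xb\,b$. Let $b,c\in I(\PP)$ with
$\ip bc=1$. Glue $R_b,R_c,R_b$ in this order and eliminate the first and third
vertex along $\Y$. The result is $R_{b+c}$. So gluing $R_{b+c}$ to $\PP$ adds
nothing to the folio. It removes nothing either, since the gate can be
eliminated along~$\Z$.

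b) Insert any sequence of free gates between $\PP$ and the other piece. The
resulting isotropic system has the same folio as $L(G)$. We claim that it
cannot have vertices $w_1,\dots,w_q$ with the following property:
\begin{itemize}
\item[$(*)$] for all $i<j$, some vector has value $\Y$ at $w_i$ and $w_j$,
value $0$ at the other $w_l$, and values in $\{0,\X\}$ elsewhere.
\end{itemize}
Otherwise eliminate all remaining vertices along $\X$. By
Proposition~\ref{prop:dict} the result is a twist of $L(F)$, for a graph $F$
contained in $G$. The allowed twists fix $\Y$, so $L(F)$ includes the vector
with value $\Y$ at $w_i,w_j$ and $0$ elsewhere. This forces $w_iw_j\in E(F)$.
Thus $F$ is $K_q$, a contradiction.

If $R_b^1$ is free, insert $q$ copies of it. Start with $x=0$ and choose
$\varepsilon=1$ exactly in the $i$th and $j$th copy. This gives a flow of the
inserted path that vanishes at both ends. Extended by zero, these flows
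witness~$(*)$. So $R_b^1$ is not free.

Suppose now that $I(\PP)$ is not bipartite. The graph on $I(\PP)$ whose edges
are the non-orthogonal pairs then has an induced odd cycle
$g_1,\dots,g_{2p+1}$. The sum $h$ of these vectors is orthogonal to each of
them. Form a block of gates $R_g$, with $g$ running through
\[
 g_1,g_3,\dots,g_{2p-1},\quad g_2,g_4,\dots,g_{2p},\quad g_{2p+1}.
\]
In this list $g_{2p}$ is preceded by exactly one of its two neighbours on the
cycle, and every other term by none or both. Insert $q$ such blocks, and let
$w_i$ be the vertex belonging to $g_{2p}$ in the $i$th block. Start with $x=0$
and choose $\varepsilon=1$ exactly at the gates of the $i$th and $j$th block.
The edge value is $h$ between these blocks and returns to $0$ after the $j$th.
The vertex values are $\Y$ at $w_i,w_j$, they are $\X$ in the rest of the two
blocks, and $0$ elsewhere. This again gives~$(*)$.
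\end{proof}

Consider a flow along a path of gates $R_{g_1},\dots,R_{g_p}$ in which all
vertex values lie in $\{0,\X\}$. Its edge values $x_0,\dots,x_p$ satisfy
\[
 \ip{x_{j-1}}{g_j}=0\quad\text{and}\quad x_j+x_{j-1}\in\{0,g_j\}
 \qquad(1\le j\le p).
\]
We call any such sequence $x_0,\dots,x_p$ a \emph{walk} along $g_1,\dots,g_p$.

\begin{DEF}[Barrier]
A \emph{barrier} for $I\subseteq B$ is a sequence $g_1,\dots,g_p$ of elements
of $I$, with a \emph{middle} position $t\in\{0,\dots,p\}$, such that
$x_t\in I^\perp$ for every walk $x_0,\dots,x_p$ along it.
\end{DEF}

\begin{LEM}\label{lem:barrier}
Every saturated set and every bipartite set has a barrier.
\end{LEM}
\begin{proof}
Let $I=I_1\cup I_2$, each part consisting of pairwise orthogonal vectors. List
$I_1$ and then $I_2$, with the middle position $t$ between the two lists. The
vectors $x_t$ and $x_{j-1}$ differ by a sum of terms from the list that
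includes the $j$th term. Hence $\ip{x_t}{g_j}=\ip{x_{j-1}}{g_j}=0$, as
required.

For a saturated set $I$ we use induction on $\dim B$. By the first paragraph we
may assume that there are $b,c\in I$ with $\ip bc=1$. The three non-zero
vectors of their span $\Pi$ belong to $I$, and $B=\Pi\oplus\Pi^\perp$. Let
$\pi$ be the projection onto $\Pi^\perp$.

We first check that $\pi(I)$ is saturated. Take $g+y$ and $g'+y'$ in $I$, where
$y,y'\in\Pi$, $g,g'\in\Pi^\perp$ and $\ip g{g'}=1$. If $\ip y{y'}=1$, then
$y+y'\in I$ is not orthogonal to $g'+y'$. So $g'+y\in I$, and we can replace
$y'$ by $y$. We may thus assume $\ip y{y'}=0$. Then the sum of our two vectors
lies in $I$, and $g+g'\in\pi(I)$.

Take a barrier for $\pi(I)$ in $\Pi^\perp$. For each of its terms $g$ choose
$y\in\Pi$ with $g+y\in I$, and replace $g$ by the two terms $y,\,g+y$, omitting
the first if $y=0$. Insert $b,c$ at the middle position, and let the new middle
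position lie between them. In a walk along the new sequence, the value just
before a term $g+y$ is orthogonal to both $y$ and $g+y$, and hence to $g$. The
terms $y,b,c$ do not change the projection of the current value. So $\pi$ maps
this walk, after repetitions are omitted, to a walk along the old barrier. Its
middle value $x$ therefore has $\pi(x)\in\pi(I)^\perp$. Moreover, $x$ is
orthogonal to $b$ and $c$, so $x=\pi(x)$ and $x\in I^\perp$.
\end{proof}

\section{From small Rank-width to Sparse Graphs}\label{sec:main}

Let $G$ be a graph of rank-width at most $k$ on a set $V$ of at least two
vertices. In the pivot setting we assume that $G$ does not contain $K_q$. We
shall construct a sparse graph $H$ that contains $G$ and has no new small
vertex-minors (or pivot-minors).

Take a linked rank-decomposition $T$ from Theorem~\ref{thm:linked} and root it
at a leaf. Write $L=L(G)$. For an edge $e$ of $T$, let $B_e$ be the cut space
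of the set of leaves below $e$, and let $[c]_e\in B_e$ be the class of
$c\in L$. We turn $T$ into a network $N$ by placing
\[
 \{(c(v),[c]_e):c\in L\}\qquad\text{and}\qquad
 \{([c]_{e},[c]_{e'},[c]_{e''}):c\in L\}
\]
at a leaf $v$ with edge $e$ and at an inner node with edges $e,e',e''$,
respectively.

\begin{LEM}\label{lem:network}
These subspaces are pieces. The flows of $N$ are exactly the vectors $c\in L$,
extended by the value $[c]_e$ on each edge~$e$.
\end{LEM}
\begin{proof}
The form vanishes on each of the subspaces, by the definition of the cut spaces
and because it vanishes on $L$. At a leaf $v$ the class $[c]_e$ is determined
by $c(v)$, and the values $c(v)$ form a space of dimension $1+\rho_G(\{v\})$.
An inner node splits $V$ into sets $U_1,U_2,U_3$, and the map from $L$ onto its
subspace has kernel $L_{U_1}\oplus L_{U_2}\oplus L_{U_3}$. So this subspace has
dimension $\sum_i\rho_G(U_i)$. In both cases the subspace is Lagrangian.

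The gluing of all the pieces is an isotropic system including $L$, and so it
equals $L$. It remains to see that a flow vanishing on $V$ is zero. Such a flow
vanishes on the edges at the leaves. At an inner node, if $c\in L$ has
restrictions to $U_1$ and $U_2$ in $L$, then so is its restriction to $U_3$.
Thus two zero edge values force the third to be zero, and the claim follows.
\end{proof}

Let $\PP_e$ be the gluing of the pieces below $e$, and put $I_e=I(\PP_e)$. By
Lemmas~\ref{lem:free} and~\ref{lem:barrier}, $I_e$ has a barrier, and we choose
a shortest one. Since $\dim B_e\le2k$, there are finitely many pairs
$(B_e,I_e)$ up to isomorphism. So the length of this barrier is at most some
$\ell=\ell(k)\ge1$.

Now subdivide each edge $e$ with the gates $R_{g_1},\dots,R_{g_p}$ of its
barrier, from the bottom up. Every edge of the resulting path carries the space
$B_e$, and we let $e^\circ$ be the edge at the middle position. Denote the new
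network by $N^\circ$, the set of vertices of its gates by $W$, and its gluing
by $L^\circ\subseteq\KK^{V\cup W}$. As all the gates are free, induction from
the leaves shows that
\begin{equation}\label{eq:folio}
 \text{the piece below $e^\circ$ has the folio of $\PP_e$,\quad and\quad
 $L^\circ$ has the folio of $L$.}
\end{equation}

Let $\alpha=(\alpha_v)$ be a choice of a direction at every vertex. A vector or
flow \emph{follows} $\alpha$ on a set $S$ if its value at each $v\in S$ lies in
$\{0,\alpha_v\}$. We call $\alpha$ \emph{Eulerian} if no non-zero vector of
$L^\circ$ follows it on all of $V\cup W$.

\begin{LEM}\label{lem:H}
There are a graph $H$ on $V\cup W$ and a set $P\subseteq W$ with the following
properties, where $\zeta_v=\X$ for $v\in P$ and $\zeta_v=\Z$ otherwise.
\begin{enumerate}[\quad a)]
\item $L(H)$ is an allowed twist of $L^\circ$, and $L$ is a minor of $L(H)$.
\item $W\setminus P$ is an independent set of $H$.
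\item The choice $\zeta$ is Eulerian. For each vertex $y$ there is
$c_y\in L^\circ$ such that, for $v\ne y$, we have $c_y(v)=\zeta_v$ if
$vy\in E(H)$, and $c_y(v)=0$ otherwise.
\end{enumerate}
\end{LEM}
\begin{proof}
Eliminating $W$ along $\Z$ turns $L^\circ$ into $L$. Consider a flow of
$N^\circ$ whose vertex values all lie in $\{0,\Z\}$. It has $\varepsilon=0$ at
every gate, so it is constant along each subdivided edge and defines a flow of
$N$. The corresponding vector of $L=L(G)$ must be zero. By
Lemma~\ref{lem:network} all the edge values are zero, and then so are the
values on $W$. Hence $L^\circ=L(M)$ for a symmetric matrix~$M$.

Choose a maximal set $P\subseteq W$, possibly empty, such that $M[P]$ is
non-singular. Then $(M*P)[W\setminus P]$ is the zero matrix. Otherwise it would
have a non-singular principal submatrix of order one or two, and by the
determinant formula for Schur complements its indices could be added to $P$.

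Let $\adj(H)$ be $M*P$ with its diagonal replaced by zeros. In the vertex
setting this replacement is an allowed twist. In the pivot setting the diagonal
is already zero. Indeed, a non-zero diagonal entry would give $L^\circ$ the
one-vertex minor $\{0,\Y\}$, contrary to \eqref{eq:folio} and
Proposition~\ref{prop:dict}. This proves a) and~b). Finally, $L^\circ$ is
obtained from $L(M*P)$ by exchanging $\X$ with $\Z$ on $P$. So $\zeta$ is
Eulerian, and we take for $c_y$ the image of $u\X+((M*P)u)\Z$, where $u$ is the
unit vector at~$y$.
\end{proof}

It remains to show that $H$ is sparse. If $e$ lies below $f$ in $T$, the
\emph{segment} between $e$ and $f$ is the subtree of $N^\circ$ formed by all
nodes that are below $f^\circ$ but not below $e^\circ$. Only the edges
$e^\circ$ and $f^\circ$ leave it. A \emph{chain} is a sequence of edges
$e_1,\dots,e_n$ of $T$, each below the next, such that they all have the same
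width and no edge on the path from $e_1$ to $e_n$ has smaller width.

\begin{LEM}\label{lem:chain}
For every $n\ge2$ there is $a=a(k,n)$ such that, for every $A\subseteq V(H)$
with $\abs A\ge a$, there is a chain $e_1,\dots,e_n$ for which $A$ meets the
segment between $e_i$ and $e_{i+1}$ for each $i<n$.
\end{LEM}
\begin{proof}
Let $\mu(e)$ be the number of vertices of $A$ below $e^\circ$. The edge at the
root has $\mu\ge\abs A-\ell-1$, and an edge at any other leaf has
$\mu\le\ell+1$. If $e',e''$ are the two edges directly below $e$, then
$\mu(e')+\mu(e'')\ge\mu(e)-3\ell$. Descend from the root, always choosing an
edge with the larger value of $\mu$. If $a$ is large enough, the monotone
function $\mu$ takes at least $n^{k+1}$ values on this path.

We show, by downward induction on $r\le k$, that a subpath with all widths at
least $r$ and with at least $n^{k-r+1}$ values of $\mu$ includes a suitable
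chain. If its edges of width $r$ attain $n$ different values of $\mu$, we are
done. This always happens for $r=k$. Otherwise delete all edges that have one
of the at most $n-1$ attained values. At most $n$ subpaths remain, all with
widths at least $r+1$, and $\mu$ takes at least $n^{k-r}$ values on one of
them.
\end{proof}

The next lemma is the pumping argument. When the folio is the same at both ends
of a segment, every vertex of the segment gives a free gate. A value orthogonal
to all the free gates can then pass through the segment without touching its
vertices.

\begin{LEM}\label{lem:pump}
For a chain $e_1,\dots,e_n$, the spaces $B_{e_i}$ can be identified with a
single symplectic space $B$ so that the following holds. Let $i<j$, suppose
that $\PP_{e_i}$ and $\PP_{e_j}$ have the same folio, and let
$x\in I_{e_i}^\perp$. Then the segment between $e_i$ and $e_j$ has a flow with
value $x$ on $e_i^\circ$ and on $e_j^\circ$, and value $0$ at every vertex.
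\end{LEM}
\begin{proof}
Let $r$ be the common width. Partition $V(H)$ into the set $U$ of vertices
below $e_1^\circ$, the set $S$ of vertices of the segment between $e_1$ and
$e_n$, and the remaining set $U'$. Since $G$ is a vertex-minor of $H$ and $T$
is linked,
\[
 \kappa_H(U,U')\ge\kappa_G(U\cap V,\,U'\cap V)=r.
\]
By Theorem~\ref{thm:linking}, pivots turn $H$ into a graph $H'$ in which
$\adj(H')[U,U']$ has rank at least $r$. Some allowed twist takes $L^\circ$ to
$L(H')$. Let $\alpha_v$ be the direction that it takes to $\Z$ at $v$. These
directions are allowed, and $\alpha$ is Eulerian. Eliminating $S$ from
$L^\circ$ along $\alpha$ gives a twist $L'$ of $L(H'[U\cup U'])$, so
$\dim B(L',U)\ge2r$.

Let $\mathcal F$ be the space of flows of $N^\circ$ that follow $\alpha$ on
$S$. Restriction to $U\cup U'$ induces a linear map of $\mathcal F$ onto
$B(L',U)$. A flow in $\mathcal F$ with value $0$ on $e_i^\circ$ can be cut at
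this edge into two flows of $\mathcal F$, one vanishing on $U$ and the other on
$U'$. Its image in $B(L',U)$ is therefore zero. As $\dim B_{e_i}=2r$, it
follows that the flows in $\mathcal F$ attain every value of $B_{e_i}$
on~$e_i^\circ$.

Consequently, eliminating along $\alpha$ all vertices of the segment between
$e_i$ and $e_j$ gives a Lagrangian subspace of $B_{e_i}\oplus B_{e_j}$ that
projects onto both summands. It has dimension $2r$, so it is the graph of a
form-preserving isomorphism. Gluing consecutive segments composes these
isomorphisms. We use them to identify the spaces $B_{e_i}$, so that each such
graph becomes the diagonal of $B\oplus B$.

Now let $i,j,x$ be as in the statement. By our identification, the segment has
a flow $f$ that follows $\alpha$ and has value $x$ at both ends. We show that
$f(w)=0$ for each vertex $w$ of the segment. After an allowed twist at $w$ we
may assume $\alpha_w=\Z$. Eliminate all the other vertices of the segment along
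$\alpha$, and let $R\subseteq\KK\oplus B\oplus B$ be the resulting piece.

We have $(\Z,0,0)\notin R$, since otherwise extension by zero would give a
non-zero vector of $L^\circ$ following $\alpha$. Also, eliminating $w$ from $R$
along $\Z$ gives the diagonal. So the vectors of $R$ with first entry in
$\{0,\Z\}$ are precisely $(\varphi(z)\Z,z,z)$ for $z\in B$, where $\varphi$ is
a linear form. As $\dim R=2r+1$, there is a further vector in $R$. Adding one
of the preceding vectors, we bring it to the form $(\X+\delta\Z,0,b)$.
Orthogonality gives $\varphi(z)=\ip zb$, and hence $R=R_b^\delta$.

Glue $R$ to the piece below $e_i^\circ$. The result has that piece as a minor,
and is itself a minor of the piece below $e_j^\circ$. These two pieces have the
same folio by \eqref{eq:folio}, so $R$ is free for $\PP_{e_i}$.
Lemma~\ref{lem:free} yields $b\in I_{e_i}$ in both settings. Finally,
$(f(w),x,x)\in R$ and $f(w)\in\{0,\Z\}$, so $f(w)=\ip xb\Z=0$.
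\end{proof}

\begin{LEM}\label{lem:dominate}
There are positive integers $a,d$, depending only on $k$ and $q$, with the
following property. For every $A\subseteq V(H)$ with $\abs A\ge a$, there is
$D\subseteq W\setminus P$ with $\abs D\le d$ such that each vertex of $H$
adjacent to all of $A$ has a neighbour in~$D$.
\end{LEM}
\begin{proof}
Put $n=2\cdot4^k+3$ and $d=n\ell$. The number of folios on a boundary of
dimension at most $2k$ is bounded in terms of $k$ and $q$. Take a sufficiently
long chain from Lemma~\ref{lem:chain}, which determines $a$, and identify its
spaces as in Lemma~\ref{lem:pump}. It has a subsequence $e_1,\dots,e_n$ on
which the folio of $\PP_{e_i}$ is constant. The set $A$ meets the segment
between any two of these edges. Let $D$ consist of the vertices of
$W\setminus P$ whose gates subdivide $e_1,\dots,e_n$.

Let $y$ be adjacent to all of $A$. Extend the vector $c_y$ of Lemma~\ref{lem:H}
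to a flow $f$ of $N^\circ$, and let $x_i\in B$ be its value on $e_i^\circ$. Let
$t\in\{0,\dots,n\}$ be the number of indices $i$ for which $y$ is not below
$e_i^\circ$. One of the ranges $i\le t-1$ and $i\ge t+2$ has at least
$4^k+1>\abs B$ indices, and we choose $i<j$ in that range with $x_i=x_j$. Then
$y$ lies neither in the segment between $e_i$ and $e_j$, nor in a gate
subdividing~$e_i$.

Suppose that $x_i\in I_{e_i}^\perp$. Restrict $f$ to this segment and add the
flow from Lemma~\ref{lem:pump}. The sum vanishes on both leaving edges, so it
extends by zero to a flow of $N^\circ$. Thus $L^\circ$ includes the vector that
agrees with $c_y$ on the segment and vanishes elsewhere. This vector follows
$\zeta$, and it is non-zero because the segment meets $A$. This is impossible,
as $\zeta$ is Eulerian.

Hence $x_i\notin I_{e_i}^\perp$. By the definition of a barrier, the values of
$f$ along the subdivided edge $e_i$ do not form a walk. So the vertex $w$ of
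one of its gates has $c_y(w)\notin\{0,\X\}$. Since $w\neq y$,
Lemma~\ref{lem:H}\,c) shows that $\zeta_w=\Z$ and $wy\in E(H)$. Thus $w$ is a
neighbour of $y$ in~$D$.
\end{proof}

We can now complete the argument for a single graph.

\begin{THM}\label{thm:single}
For all $k$ and $q\ge1$ there is an integer $s$ with the following property.
Every graph $G$ of rank-width at most $k$ is a vertex-minor of a
$K_{s,s}$-free graph $H$ that has, up to isomorphism, the same vertex-minors on
at most $q$ vertices as $G$. The same holds for pivot-minors, provided that $G$
has no pivot-minor isomorphic to~$K_q$.
\end{THM}
\begin{proof}
We may assume that $G$ has at least two vertices. Take $H$ and $P$ from
Lemma~\ref{lem:H}. By \eqref{eq:folio} and Proposition~\ref{prop:dict}, $H$
contains $G$, and they contain the same graphs on at most $q$ vertices.

Let $a,d$ be as in Lemma~\ref{lem:dominate}. Each $w\in W\setminus P$ has
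degree less than $a$. Otherwise the lemma, applied to the neighbourhood of $w$,
would give $w$ a neighbour in the independent set $W\setminus P$. By a second
application of the lemma, any $a$ vertices of $H$ have fewer than $ad$ common
neighbours. So $H$ is $K_{s,s}$-free for $s=ad$.
\end{proof}

With well-quasi-ordering, this yields our main result.

\begin{THM}\label{thm:main}
Let $\cf C$ be a vertex-minor-closed class of bounded rank-width. Then there is
an integer $s$ such that every graph in $\cf C$ is a vertex-minor of a
$K_{s,s}$-free graph in~$\cf C$. The same holds for pivot-minors if $\cf C$ is
a pivot-minor-closed class of bounded rank-width and bounded clique number.
\end{THM}
\begin{proof}
Let $k$ bound the rank-width. Call $F\notin\cf C$ an \emph{obstruction} if all
graphs contained in $F$ with fewer vertices belong to $\cf C$. Obstructions
have rank-width at most $k+1$, and none is contained in a larger one. By
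Theorem~\ref{thm:wqo} there is a $q\ge1$ such that they all have at most $q$
vertices. In the pivot setting we also take $q$ larger than the clique number
of all members of $\cf C$. For $G\in\cf C$, the graph $H$ of
Theorem~\ref{thm:single} contains no obstruction, and so $H\in\cf C$.
\end{proof}

\section{Classes generated by Graphs of small Depth or Width}\label{sec:depth}

For $K_{s,s}$-free graphs, each of the three dense parameters bounds its sparse
counterpart. This is known, and we recall the reasons.

\begin{LEM}\label{lem:sparse}
If a class of $K_{s,s}$-free graphs has bounded shrub-depth, linear rank-width
or rank-width, then it has bounded tree-depth, path-width or tree-width,
respectively.
\end{LEM}
\begin{proof}
Galvin, Rival and Sands~\cite{GRS82} proved that $K_{s,s}$-free graphs without
long induced paths have no long paths. A depth-first search then shows that
they have bounded tree-depth. This settles the first case. The third was proved
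for clique-width by Gurski and Wanke~\cite{GW00}, and bounded clique-width is
equivalent to bounded rank-width~\cite{OS06}.

For the second, let all prefixes of the ordering $v_1,\dots,v_n$ have cut-rank
at most $k$. For $j\le i$, call $v_j$ \emph{heavy at $i$} if it has at least
$s$ neighbours after $v_i$, and \emph{light at $i$} otherwise. Let $C_i$
consist of the heavy vertices and of those neighbours of light vertices that
come after $v_i$. The vertices $v_1,\dots,v_i$ have at most $2^k$ different
neighbourhoods after $v_i$, and each of these accounts for fewer than $s$
elements of $C_i$. So $\abs{C_i}<s2^k$. Take $C_{i-1}\cup C_i\cup\{v_i\}$ as
the $i$th bag. The bags including a given vertex are consecutive. An edge
$v_iv_j$ with $i<j$ lies in the $l$th bag, where $l$ is the first index in
$\{i,\dots,j-1\}$ at which $v_i$ is light, or $l=j$ if there is none. This is a
path-decomposition of bounded width.
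\end{proof}

\begin{THM}\label{thm:three}
Let $\cf C$ be a vertex-minor-closed class, or a pivot-minor-closed class of
bounded clique number. Then, in the corresponding setting,
\begin{enumerate}[\quad a)]
\item $\cf C$ has bounded shrub-depth if and only if it is generated by a class
of bounded tree-depth;
\item $\cf C$ has bounded linear rank-width if and only if it is generated by a
class of bounded path-width;
\item $\cf C$ has bounded rank-width if and only if it is generated by a class
of bounded tree-width.
\end{enumerate}
\end{THM}
\begin{proof}
Each condition on the left implies bounded rank-width. So $\cf C$ is generated
by its $K_{s,s}$-free members by Theorem~\ref{thm:main}, and
Lemma~\ref{lem:sparse} applies to them. Conversely, bounded tree-depth,
path-width and tree-width imply bounded shrub-depth~\cite{GHNOOR12}, linear
rank-width~\cite{AK15} and rank-width~\cite{Oum08b}, respectively. These three
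properties pass to vertex-minors, the first by \cite[Corollary~3.6]{HKOO} and
the others by the monotonicity of cut-rank.
\end{proof}

By Theorem~\ref{thm:three}, the next corollary includes the theorems of
\cite{KMOW21} and~\cite{CO26} mentioned in the introduction. Its proof uses
neither of them. Like their proofs, it starts from the grid theorem of Geelen,
Kwon, McCarty and Wollan~\cite{GKMW23}: a vertex-minor-closed class that omits
some circle graph has bounded rank-width.

\begin{COR}\label{cor:excluded}
A vertex-minor-closed class that omits a path is generated by a class of
bounded tree-depth. One that omits a forest is generated by a class of bounded
path-width.
\end{COR}
\begin{proof}
Forests are circle graphs, so in both cases the class is generated by a class
$\cf S$ of bounded tree-width. If a path is omitted, then $\cf S$ has bounded
tree-depth by~\cite{GRS82}, as above.

Suppose that $\cf S$ has unbounded path-width. Hickingbotham~\cite{Hic23}
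proved that a graph of large path-width that excludes a fixed minor has, as an
induced subgraph, a subdivision of a large complete binary tree or the line
graph of one. In the second case we may pass to a subtree and assume that every
edge is subdivided at least twice. Then, in each triangle, we locally
complement at the vertex nearest to the root and delete it. This produces a
subdivided binary tree again. A graph is a vertex-minor of each of its
subdivisions, and every forest is a vertex-minor of a large complete binary
tree~\cite{KK18}. So no forest is omitted.
\end{proof}

We finally return to pivot-minors of graphs of bounded tree-depth. Such a graph
has no large clique as a pivot-minor~\cite[Proposition~4.7]{HKOO}. The next
lemma shows that it is enough to bound the cliques of the given graphs, rather
than of all their pivot-minors. It uses the two-vertex gadgets
of~\cite[Lemma~5.3]{HKOO}.

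\begin{LEM}\label{lem:clique}
If a graph $G$ of clique number at most $\omega$ has a tree-model of depth $d$
with $m$ colours, then $G$ is a pivot-minor of a graph of tree-depth at most
$2dm\omega+1$.
\end{LEM}
\begin{proof}
Let $t$ be an inner node of the model and $V_t$ the set of leaves below it. Let
$\sigma_t(i,j)\in\{0,1\}$ be the adjacency prescribed for leaves of colours
$i,j$ whose lowest common ancestor is $t$. If $\sigma_t(i,i)=1$, then colour
$i$ occurs below at most $\omega$ children of $t$. Partition $V_t$ by colours,
and split each such colour further according to the children. There are at most
$m\omega$ parts. Define a $V_t\times V_t$ matrix $F_t$ whose entry at $u,v$ is
$0$ if they lie in the same part, and is $\sigma_t$ of their colours otherwise.
It is symmetric with zero diagonal and has rank at most $m\omega$. It agrees
with $\adj(G)$ on all pairs with lowest common ancestor~$t$.

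Put $E_t=F_t$ at the root, and $E_t=F_t+F_{t'}[V_t]$ if $t$ has parent $t'$.
Extended by zeros, the matrices $E_t$ sum to $\adj(G)$, since the sum
telescopes in each entry. Each $E_t$ is alternating of rank at most $2m\omega$,
and hence is a sum of at most $m\omega$ matrices $uv^T+vu^T$ with $u,v$
supported on $V_t$.

Start from the edgeless graph on $V(G)$. For each summand add two adjacent
vertices, joined to the supports of $u$ and $v$, respectively. Pivoting the
edges between these pairs and deleting the new vertices gives $G$. Replacing
each node $t$ by a path on its at most $2m\omega$ new vertices gives the bound
on tree-depth.
\end{proof}

\begin{THM}\label{thm:pivot}
The following are equivalent for any class $\cf S$ of graphs.
\begin{enumerate}[\quad a)]
\item $\cf S$ has bounded shrub-depth and bounded clique number.
\item For some $d$, every graph in $\cf S$ is a pivot-minor of a graph of
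tree-depth at most~$d$.
\item The pivot-minor closure of $\cf S$ equals the pivot-minor closure of a
class of bounded tree-depth.
\end{enumerate}
\end{THM}
\begin{proof}
Lemma~\ref{lem:clique} shows that a) implies b). Under b), the pivot-minor
closure of $\cf S$ has bounded shrub-depth and bounded clique number by
\cite[Corollary~3.6 and Proposition~4.7]{HKOO}. This gives a), and also c) by
Theorem~\ref{thm:three}. Clearly c) implies~b).
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} has two hypotheses, and we close by asking whether they
are needed. The bound on cliques cannot be dropped for pivot-minors, since
every pivot-minor of a complete graph is complete.

The bound on rank-width is essential to our proof, as it makes the number of
folios finite. It may well be unnecessary for the statement. The class of all
graphs is generated under vertex-minors by the $1$-subdivisions, which are
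$K_{2,2}$-free. The conclusion also holds for the smallest vertex-minor-closed
class of unbounded rank-width, by a combination of known results.

\begin{PROP}
There is an integer $s$ such that every circle graph is a vertex-minor of a
$K_{s,s}$-free circle graph.
\end{PROP}
\begin{proof}
Hickingbotham, Illingworth, Mohar and Wood~\cite{HIMW24} constructed, for a
fixed $s$, $K_{s,s}$-free circle graphs of unbounded tree-width. These have
unbounded rank-width by Lemma~\ref{lem:sparse}. By the grid
theorem~\cite{GKMW23}, every circle graph is a vertex-minor of one of them.
\end{proof}

We have not been able to prove the general statement, and leave it open.

\begin{CONJ}
For every vertex-minor-closed class $\cf C$ there is an integer $s$ such that
each graph in $\cf C$ is a vertex-minor of a $K_{s,s}$-free graph in~$\cf C$.
\end{CONJ}

\end{document}
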